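# Internal ω-Groupoid Structure for Path Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove inside homotopy type theory that the iterated path types of any type form a weak ω-groupoid, in the sense of Brunerie. This was known as a metatheorem, and Altenkirch and Rypáček asked for an internal proof in 2012. Our proof gives a single interpreter for all contexts, types and terms of Brunerie's theory, and hence of CaTT. It uses univalence and pushouts, with no strict equality, choice or truncation hypothesis. The main tool is a cylinder, resembling the naturality construction of Benjamin, Markakis, Offord, Sarti and Vicary, in which the filler is built from an acyclic 1-type. This reduces an infinite sequence of coherence problems to a finite one.

*Keywords:* homotopy type theory, identity types, weak ω-groupoids, coherence, acyclic types

## 1 Introduction

*Overview.* The view of types as higher groupoids underlies homotopy type theory [21]. It is justified by a theorem of Lumsdaine [15] and of van den Berg and Garner [7], which says that iterated identity types carry all the operations of a weak ω-groupoid. This theorem is external. It provides a separate term for each operation, and gives no way to quantify over the operations within the theory. The same holds for Benjamin's translation [5] of the type theory CaTT [11] into homotopy type theory.

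Altenkirch and Rypáček [3] defined weak ω-groupoids inside type theory, and raised the problem of proving there that identity types are an example. Brunerie [8, Appendix A] gave a simpler definition, as the models of a small type theory. Altenkirch, Li and Rypáček [2] formalised this definition and left the problem open.

The difficulty lies in substitution. To interpret a term we need a path $⟦A[\gamma]⟧=⟦A⟧\circ⟦\gamma⟧$. Constructing it by induction requires such paths to respect composition of substitutions. Proving that requires a further law, and so on without end. This kind of regress is discussed by Shulman [19] and Buchholtz [9]. Lafont, Hirschowitz and Tabareau [14] avoid it by working in a two-level theory with a strict equality. Allioux, Finster and Sozeau [1] obtain an opetopic version by adding definitional equalities. As far as we know, the problem has remained open in the theory of [21], which we call *Book HoTT*.

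We solve it in Book HoTT. For every type $W$ we construct a model of Brunerie's theory whose cells are the iterated paths of $W$ (Theorem 3.1).

Our main tool resembles the naturality construction of Benjamin, Markakis, Offord, Sarti and Vicary [6]. Given an up-closed set $X$ of variables in a context $\Gamma$, they duplicate $X$, leave the remaining variables fixed, and join the two copies by fillers. The result is a local cylinder $\Gamma\uparrow X$, and by iterating this they build cones in every dimension.

We work with 1-types. Given a map $Y\to B$, we duplicate $B$ away from $Y$, and place the two copies in a larger type:
$$B\sqcup_Y B\;\longrightarrow\; B\sqcup_Y(Y\times\mathbf H).$$
Here $\mathbf H$ is an acyclic 1-type. Like a cylinder, the larger type contains both copies and collapses back onto $B$. It does so while remaining a 1-type and keeping distinct paths of the double distinct. By iteration we obtain a 1-type for every context, functorially in all substitutions, and we interpret the context as a *subtype* of the functions from this 1-type to $W$. Maps of 1-types need only finitely many coherence laws, and subtypes need no more, so the regress stops.

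Replacing discs by acyclic groups is the method of Kan and Thurston [13] and of Baumslag, Dyer and Heller [4]. Our simultaneous construction of a space and its cone, including the embedding of a double, follows Maunder [16]. The type-theoretic tools are due to Wärn [22] and to Buchholtz, de Jong and Rijke [10], who suggest developing the Kan–Thurston theorem in type theory. Our cancellation of composite terms is modelled on the treatment of free fillers by Nikolaus [17]. The recent proof of Grothendieck's homotopy hypothesis [18] compares set-based ω-groupoids with spaces, which is a separate question.

*Examples.* The following examples indicate what the interpreter does and how it is built.

**Example 1.1** (Composition). The context $(x,\ y,\ f:x\to y,\ z,\ g:y\to z)$ denotes the type of composable pairs of paths in $W$. By path induction this type is equivalent to $W$, and the composite of $f$ and $g$ is determined by its value on reflexivity paths. Contexts of this kind present no difficulty.

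**Example 1.2** (Eckmann–Hilton). The context $(x,\ a:\mathrm{id}_x\to\mathrm{id}_x,\ b:\mathrm{id}_x\to\mathrm{id}_x)$ denotes $\sum_{x:W}\Omega^2(W,x)\times\Omega^2(W,x)$. Path induction does not apply to $a$ and $b$. A term witnessing that they commute must be evaluated through nested substitutions, which is where the regress arises.

**Example 1.3** (Attaching a 2-Cell). A graph is a 1-type, but gluing a disc to it can create higher homotopy. In place of the disc we use an acyclic 1-type $C$ containing the boundary circle. Being constant is a mere property of a map $C\to W$, and yet a constant extension of a loop to $C$ carries exactly the data of a filler for that loop.

*Outline.* Section 2 recalls the syntax and the results we use. Section 3 states the main theorem, gives the construction and proves it correct. Section 4 applies it to families of terms of unbounded dimension. Two lemmas are proved in the appendices.

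## 2 Globular Higher Groupoids

Everything below takes place in Book HoTT, including the definition of the syntax. We use univalent universes, natural numbers and pushouts.

### 2.1 Introducing the Type Theory

Brunerie's theory, which we call $\mathsf G$, has the following raw syntax:
$$\begin{aligned}
\Gamma,\Delta&::=\varnothing\mid(\Gamma,x:A) &\qquad A&::=\star\mid u\to_A v\\
t,u,v&::=x\mid \mathsf{coh}_{\Delta,A}[\gamma] & \gamma,\delta&::=\langle\rangle\mid\langle\gamma,x\mapsto t\rangle
\end{aligned}$$
Substitutions act structurally, with $\mathsf{coh}_{\Delta,A}[\delta][\gamma]=\mathsf{coh}_{\Delta,A}[\delta\circ\gamma]$, where $\delta\circ\gamma$ applies $\gamma$ to each entry of $\delta$.

Contexts, variables and substitutions $\Gamma\vdash\gamma:\Delta$ obey the usual rules. The type $\star$ is always valid, and $u\to_Av$ is valid when $u$ and $v$ have type $A$. The *contractible* contexts are generated by two rules:

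- $(x:\star)$ is contractible.
- If $\Delta$ is contractible and $\Delta\vdash u:A$, then $(\Delta,\,y:A,\,f:u\to_A y)$ is contractible.

A *head* is a pair $o=(\Delta,A)$ with $\Delta$ contractible and $\Delta\vdash A$. For each head and each $\Gamma\vdash\gamma:\Delta$ there is a term $\Gamma\vdash\mathsf{coh}_o[\gamma]:A[\gamma]$. Pasting contexts are contractible, so CaTT is a subtheory of $\mathsf G$.

Variables are de Bruijn levels written in unary, so expressions are strings over a finite alphabet. We use the following standard facts, all proved by structural induction. Judgements are decidable, and terms have unique types. Substitution preserves judgements, and is associative and unital. Weakening is an inclusion $\mathrm{Tm}(\Gamma)\subseteq\mathrm{Tm}(\Gamma,x:A)$ of sets of valid terms.

We give $\star$ dimension $0$, and $u\to_Av$ dimension $\dim A+1$. A term has the dimension of its type. The *disc contexts* are
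$$D_0=(x_0:\star),\qquad D_{k+1}=(D_k,\ y_k:A_k,\ x_{k+1}:x_k\to_{A_k}y_k),$$
where $A_k$ is the type of $x_k$. The map $\gamma\mapsto x_k[\gamma]$ is a bijection from substitutions $\Gamma\vdash\gamma:D_k$ to $k$-dimensional terms of $\Gamma$.

### 2.2 Globular Types and Valuations

**Definition 2.1.** A *globular type* consists of types $\mathrm{Sph}_k$ and families $\mathrm{Cell}_k:\mathrm{Sph}_k\to\mathcal U$ for $k:\mathbb N$, with $\mathrm{Sph}_0$ contractible, together with equivalences
$$e_k:\mathrm{Sph}_{k+1}\simeq\sum_{s:\mathrm{Sph}_k}\mathrm{Cell}_k(s)\times\mathrm{Cell}_k(s).$$
The globular type $\mathrm{Id}(W)$ is defined by $\mathrm{Sph}_0=1$, $\mathrm{Cell}_0=W$, $e_k=\mathrm{id}$ and $\mathrm{Cell}_{k+1}(s,a,b)=(a=b)$.

**Definition 2.2.** A *valuation* $\nu$ of a context $\Gamma$ in a globular type consists of:

- an element $\nu(A):\mathrm{Sph}_k$ for each $k$-dimensional type $\Gamma\vdash A$;
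- an element $\nu(t):\mathrm{Cell}_k(\nu A)$ for each term $\Gamma\vdash t:A$;
- a path $e_k(\nu(u\to_Av))=(\nu A,\nu u,\nu v)$ for each pair $\Gamma\vdash u,v:A$.

We write $\mathrm{Val}(\Gamma)$ for the type of valuations. A substitution $\Gamma\vdash\gamma:\Delta$ induces $\gamma_*:\mathrm{Val}(\Gamma)\to\mathrm{Val}(\Delta)$ by precomposition with $-[\gamma]$.

A *reflexivity structure over $W$* on a globular type consists of maps $s_k:W\to\mathrm{Sph}_k$, cells $r_k(w):\mathrm{Cell}_k(s_kw)$ and paths $e_k(s_{k+1}w)=(s_kw,r_kw,r_kw)$, such that each map $(s_k,r_k):W\to\sum_s\mathrm{Cell}_k(s)$ is an equivalence. Each $w:W$ then gives a *constant valuation* $A\mapsto s_kw$, $t\mapsto r_kw$. Iterated reflexivity is such a structure on $\mathrm{Id}(W)$, because singletons are contractible.

**Lemma 2.3.** *Every globular type with a reflexivity structure over $W$ is equal, with its structure, to $\mathrm{Id}(W)$.*

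*Proof.* We show that the type of all such data is contractible. The choice of $(\mathrm{Sph}_0,s_0)$ is contractible. Given $(\mathrm{Sph}_k,s_k)$, the choice of $(\mathrm{Cell}_k,r_k)$ is that of a type over $\mathrm{Sph}_k$ with an equivalence from $W$ over $\mathrm{Sph}_k$. This is contractible by univalence. So is the subsequent choice of $(\mathrm{Sph}_{k+1},e_k)$, and then $s_{k+1}$ with its paths forms a singleton. The data thus amount to a solution of a recursion on $\mathbb N$, and the type of solutions is contractible. ∎

### 2.3 Faithful Maps and Acyclic Types

A map is *faithful* if its fibres are sets. For a map of 1-types this means that it is injective on identity types. Hence, among 1-types, faithful maps compose, and $f$ is faithful whenever $g\circ f$ is. A map out of a set-indexed sum is faithful if it is faithful on each summand.

A type is *acyclic* if its suspension is contractible. A map is an *epimorphism* if precomposition with it is an embedding for every target type. We use four published results.

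- **(F1)** A pushout of two faithful maps of 1-types is a 1-type, and both inclusions are faithful [22, §5].
- **(F2)** A map is an epimorphism if and only if its fibres are acyclic. Epimorphisms are closed under composition and pushout, and acyclic types are closed under finite products [10, §2].
- **(F3)** The classifying type $\mathbf H$ of Higman's group is an acyclic 1-type whose generating loops have infinite order [10, §7]. In particular there is a faithful pointed map $S^1\to\mathbf H$.
- **(F4)** A sequential colimit of 1-types is a 1-type [20].

A *pseudofunctor* from a category to 1-types acts on objects and arrows, and has homotopies for identities and composites satisfying the unit and associativity laws. These laws are propositions. Pseudofunctors and pseudonatural transformations therefore have finite descriptions, and we use them in two ways.

- **(P1)** Products, pushouts and sequential colimits of pseudofunctors are pseudofunctors, provided that their values are 1-types. Indeed, they are then limits or colimits in the bicategory of 1-types.
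- **(P2)** Fix a finite poset $J$. A pseudofunctor $F$ sends commutative $J$-diagrams to homotopy coherent ones, since the cells for chains of more than three arrows exist uniquely. The same is then true of $F(-)\to W$, and of any *subfunctor* of it, meaning a family of subtypes preserved by precomposition. The cell assigned to a chain depends only on that chain.

Naturality below is meant in the sense of (P2). The proof uses only finitely many posets $J$, independently of the dimensions and terms involved.

## 3 Interpretation

### 3.1 Overview

A *weak ω-groupoid structure* on a globular type consists of items (1)–(5) below. These are the clauses of Brunerie's definition, with equations read as paths as in [2]. Item (6) is an additional property of our structure on $\mathrm{Id}(W)$.

(1) *Contexts.* For each context $\Gamma$, a type $⟦\Gamma⟧$.

(2) *Substitutions.* For each $\Gamma\vdash\gamma:\Delta$, a function $⟦\gamma⟧:⟦\Gamma⟧\to⟦\Delta⟧$, with paths $⟦\mathrm{id}⟧=\mathrm{id}$ and $⟦\delta\circ\gamma⟧=⟦\delta⟧\circ⟦\gamma⟧$.

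(3) *Types and Terms.* For each $\Gamma$, a function $\mathrm{ev}_\Gamma:⟦\Gamma⟧\to\mathrm{Val}(\Gamma)$. We write
$$⟦A⟧g=\mathrm{Cell}_k(\mathrm{ev}_\Gamma(g)(A)),\qquad ⟦t⟧g=\mathrm{ev}_\Gamma(g)(t).$$
In $\mathrm{Id}(W)$ this gives $⟦\star⟧g=W$ and $⟦u\to_Av⟧g=(⟦u⟧g=⟦v⟧g)$.

(4) *Substitution Law.* For each $\Gamma\vdash\gamma:\Delta$ and $g:⟦\Gamma⟧$, a path $\mathrm{ev}_\Delta(⟦\gamma⟧g)=\gamma_*\mathrm{ev}_\Gamma(g)$. This contains the substitution laws for types and terms in every dimension.

(5) *Context Extension.* The type $⟦\varnothing⟧$ is contractible. If $p$ is the weakening substitution of $(\Gamma,x:A)$, then
$$⟦\Gamma,x:A⟧\to\sum_{g:⟦\Gamma⟧}⟦A⟧g,\qquad h\mapsto(⟦p⟧h,\ ⟦x⟧h)$$
is an equivalence, and it sends $⟦\langle\gamma,x\mapsto t\rangle⟧g$ to $(⟦\gamma⟧g,\ ⟦t⟧g)$. In both pairs the second component is transported along (4).

(6) *Reflexivity.* There are maps $r_\Gamma:W\to⟦\Gamma⟧$ commuting with all $⟦\gamma⟧$, such that $\mathrm{ev}_\Gamma(r_\Gamma w)$ is the constant valuation at $w$. If $\Gamma$ is contractible then $r_\Gamma$ is an equivalence. Thus each head denotes the operation defined by path induction.

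**Theorem 3.1.** *In Book HoTT, for every type $W$, the globular type $\mathrm{Id}(W)$ has a weak ω-groupoid structure satisfying (6). Moreover, $⟦-⟧$ is a subfunctor of $F(-)\to W$, for a contravariant pseudofunctor $F$ from contexts to 1-types that does not depend on $W$.*

When $W$ is not truncated, one may also ask for higher coherence laws between the paths in (2) and (4). These paths all come from $F$, so (P2) supplies the laws at any fixed level, uniformly in the syntax. We give the construction first, and prove the theorem in Section 3.3.

### 3.2 Construction of the Interpretation

*Faces.* The *faces* of a term $t$ are its source and target, if it has positive dimension, and the entries of $\gamma$, if $t=\mathsf{coh}_o[\gamma]$. A set of terms of $\Gamma$ is *closed* if it is decidable and contains the faces of its elements. We write $\langle t\rangle$ for the set consisting of $t$ and its iterated faces. For a head $o$, let $|o|$ be its length as a string, and let $t_o=\mathsf{coh}_o[\mathrm{id}]$. The following is proved in Appendix A.

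**Lemma 3.2.**

*(a) There is a height function $h:\mathrm{Tm}(\Gamma)\to\mathbb N$ with $h(s)<h(t)$ whenever $s$ is a face of $t$. Hence $\langle t\rangle$ is finite and closed.*

*(b) If $s$ is a face of $t$, then $s[\gamma]$ is a face of $t[\gamma]$. Hence $s\in\langle t\rangle$ implies $s[\gamma]\in\langle t[\gamma]\rangle$.*

*(c) Every element of $\langle t_o\rangle$ has dimension at most $|o|$. Every element other than $t_o$ is a variable or has a head shorter than $o$.*

*Shapes.* A *shape* is either a globe $G_k$, for $k:\mathbb N$, or a head. Each shape $d$ has a context $\Gamma_d$ and a generic term $t_d$. These are $D_k$ and $x_k$ for a globe, and $\Delta$ and $t_o$ for a head $o=(\Delta,A)$. The map $\gamma\mapsto t_d[\gamma]$ identifies substitutions $\Gamma\vdash\gamma:\Gamma_d$ with the terms of dimension $k$ in the first case, and with the terms of head $o$ in the second.

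An arrow $d'\to d$ is a substitution $\Gamma_d\vdash\delta:\Gamma_{d'}$ such that $t_{d'}[\delta]\in\langle t_d\rangle$. By Lemma 3.2(b), these arrows form a category under composition of substitutions. The only arrows into a globe are its identity and its iterated sources and targets.

Give $G_k$ degree $k$ and $o$ degree $|o|+1$. By Lemma 3.2(c), every non-identity arrow raises degree. Each degree has finitely many shapes, so we can list all shapes in order of degree. We identify a shape with its position $n:\mathbb N$ in this list.

A *complex* $X$ is a presheaf of sets on the category of shapes, and $X_n$ is its set of *cells* of shape $n$. We write $y(n)$ for the representable complex, and $\partial n\subset y(n)$ for the subcomplex of non-identity arrows. A cell $x\in X_n$ has a boundary $\partial x:\partial n\to X$. We abbreviate $y(G_k)$ to $G_k$.

*Term Complexes.* For a closed set $S$ of terms of $\Gamma$, define
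$$(NS)_d=\{\,\Gamma\vdash\gamma:\Gamma_d\ \mid\ t_d[\gamma]\in S\,\}.$$
This is a complex by Lemma 3.2(b), and $y(d)=N\langle t_d\rangle$. A variable in $S$ contributes one cell, which is a globe. Any other term contributes two cells, a globe and a cell whose shape is its head.

We write $N\Gamma$ for $N(\mathrm{Tm}\,\Gamma)$. A substitution $\Gamma\vdash\gamma:\Delta$ induces $N\gamma:N\Delta\to N\Gamma$, functorially.

*Acyclic Cylinders.* For a faithful map of 1-types $Y\to B$, define
$$B^\uparrow_Y=B\sqcup_Y(Y\times\mathbf H),$$
where $Y\to Y\times\mathbf H$ is given by the base point. This is our counterpart of $\Gamma\uparrow X$, with $Y$ in the role of the variables that are left fixed. The following is proved in Appendix B.

**Lemma 3.3.** *Consider a commutative square of faithful maps of 1-types:*
$$\begin{array}{ccc}Y&\longrightarrow&Z\\ \downarrow&&\downarrow\\ E&\longrightarrow&B\end{array}$$
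*Then $E\sqcup_YZ$ and $B^\uparrow_Y$ are 1-types, and there is a faithful map $E\sqcup_YZ\to B^\uparrow_Y$, pseudonatural in the square. If $B$ is acyclic, so is $B^\uparrow_Y$.*

*Models and Cones.* By recursion on $n$ we define pseudofunctors $T_n$ and $K_n$ from complexes to 1-types, and a pseudonatural map $i_n:T_n\to K_n$. We require that each component of $i_n$ is faithful, and that each $K_nX$ is pointed and acyclic. The type $T_nX$ models the cells of $X$ of shape below $n$, and $K_nX$ serves as a cone on it.

We start with $T_0X=0$ and $K_0X=1$. Given stage $n$, put
$$P=T_n(\partial n),\qquad C=K_n(\partial n),\qquad i=i_n:P\to C.$$
For a complex $X$, consider the square
$$\begin{array}{ccc}X_n\times P&\xrightarrow{\ \mathrm{id}\times i\ }&X_n\times C\\ {\scriptstyle a}\big\downarrow&&\big\downarrow{\scriptstyle z}\\ T_nX\times C&\xrightarrow{\ i_n\times\mathrm{id}\ }&K_nX\times C\end{array}$$
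whose vertical maps are
$$a(x,s)=(T_n(\partial x)(s),\ i(s)),\qquad z(x,c)=(K_n(\partial x)(c),\ c).$$
It commutes by pseudonaturality of $i_n$. The horizontal maps are faithful. The vertical maps are faithful because $X_n$ is a set and, for fixed $x$, their second components are faithful.

The square is pseudofunctorial in $X$. For $f:X\to X'$ we have $f\circ\partial x=\partial(fx)$, so the composition homotopies of $T_n$ and $K_n$ give naturality homotopies for $a$ and $z$. These respect identities and composition by the unit and associativity laws. They are compatible with the homotopy filling the square by the composition law for $i_n$.

Applying Lemma 3.3 and (P1), we obtain the next stage:
$$T_{n+1}X=(T_nX\times C)\sqcup_{X_n\times P}(X_n\times C),\qquad K_{n+1}X=(K_nX\times C)^\uparrow_{X_n\times P}.$$
The lemma supplies $i_{n+1}$, and $K_{n+1}X$ is pointed and acyclic because $K_nX\times C$ is. The data of a stage form one fixed type, so this is an ordinary recursion on $\mathbb N$.

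The base point $c_0$ of $C$ gives a pseudonatural map $T_nX\to T_{n+1}X$, sending $t$ to $\mathrm{inl}(t,c_0)$. We put $TX=\operatorname{colim}_nT_nX$. This is a pseudofunctor to 1-types by (F4) and (P1).

*Admissible Maps.* Fix a type $W$. The unique map $T_0X\to W$ is *admissible*. A map $g:T_{n+1}X\to W$ is *admissible* if:

- $g\circ\mathrm{inl}$ is the projection $T_nX\times C\to T_nX$ followed by an admissible map;
- $g\circ\mathrm{inr}$ factors through the projection $X_n\times C\to X_n$.

Both projections are epimorphisms by (F2), so admissibility is a proposition. By induction, constant maps are admissible. Admissibility is also preserved by precomposition with $T_{n+1}f$, which restricts to $T_nf\times\mathrm{id}$ and $f_n\times\mathrm{id}$ on the two sides of the pushout.

The admissible maps therefore form a subfunctor $M_nX$ of $T_nX\to W$. Let $MX$ consist of the maps $TX\to W$ that are admissible on every $T_nX$, so that $MX\simeq\lim_nM_nX$. We write $f^*$ for the action of $M$ or $M_n$ on a map $f$. Finally, we define
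$$⟦\Gamma⟧=M(N\Gamma),\qquad ⟦\gamma⟧=(N\gamma)^*.$$

### 3.3 Correctness of the Interpretation

Let $X\subseteq X'$ be complexes. Let $L_j\subseteq L'_j$ be decidable subcomplexes indexed by a set, with maps $L'_j\to X'$ carrying $L_j$ into $X$. We say that $X'$ is obtained from $X$ by *attaching* the $L_j\subseteq L'_j$ if, for every $n$, the induced map
$$X_n+\sum_j\big((L'_j)_n\setminus(L_j)_n\big)\longrightarrow X'_n$$
is a bijection.

We call a complex $X$ *trivial* if $\mathrm{const}:W\to MX$ is an equivalence. Any map between trivial complexes induces an equivalence on $M$.

**Lemma 3.4.** *The functor $M$ has the following properties.*

*(a) $M(\varnothing)$ is contractible.*

*(b) For every attachment, the following square is a pullback:*
$$\begin{array}{ccc}MX'&\longrightarrow&\prod_jML'_j\\ \downarrow&&\downarrow\\ MX&\longrightarrow&\prod_jML_j\end{array}$$

*(c) If $X$ is the union of $X^0\subseteq X^1\subseteq\cdots$, then $MX\simeq\lim_mMX^m$.*

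*(d) Every representable complex is trivial.*

*Proof.* Mapping the pushout $T_{n+1}X$ into $W$ gives a pullback of function types. Restricting to admissible maps, we obtain
$$M_{n+1}X\simeq M_nX\times_{(X_n\times P\to W)}(X_n\to W).$$
The two legs send $g$ to $x\mapsto(\partial x)^*g$, and $w$ to $x\mapsto\mathrm{const}(w_x)$. Both land in the subtype $X_n\to M_n(\partial n)$, and replacing the base by this subtype does not change the pullback. Hence
$$M_{n+1}X\simeq M_nX\times_{(X_n\to M_n(\partial n))}(X_n\to W).\tag{$*$}$$
This is natural in $X$ by (P2), since the pushout and the two projections are pseudonatural. Its first projection is restriction along $T_nX\to T_{n+1}X$.

For any type $E$, the functor $X\mapsto(X_n\to E)$ satisfies (a)–(c). For (b), the square of sets of cells is a pushout of types, since it is a pushout along a coproduct inclusion. For (c), an increasing union of sets is their sequential colimit. The functor $M_0=1$ also satisfies (a)–(c). Since limits commute with limits, $(*)$ gives (a)–(c) for every $M_n$ by induction, and then for $M$.

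For (d), the complexes $\partial n$ and $y(n)$ have the same cells of shape below $n$. So $M_n(y(n))\to M_n(\partial n)$ is an equivalence, by induction using $(*)$. The only cell of $y(n)$ of shape $n$ is the identity, and its boundary is the inclusion of $\partial n$. Thus $(*)$ gives an equivalence $M_{n+1}(y(n))\to W$, which sends $\mathrm{const}(w)$ to $w$. There are no cells of later shapes, so $M(y(n))\simeq M_{n+1}(y(n))$. ∎

We next show that the two cells contributed by a non-variable term cancel. For a head $o$, the set $\langle t_o\rangle\setminus\{t_o\}$ is closed by Lemma 3.2(a). Put
$$\Lambda_o=N(\langle t_o\rangle\setminus\{t_o\})\subset y(o).$$
The complement consists of the two cells of $t_o$. We call $o$ *collapsible* if $\Lambda_o$ is trivial. In that case $M(y(o))\to M\Lambda_o$ is an equivalence, by Lemma 3.4(d).

**Lemma 3.5.** *Let $S\subseteq S'$ be closed sets of terms of $\Gamma$. Suppose every element of $S'\setminus S$ has the form $\mathsf{coh}_o[\gamma]$ with $o$ collapsible. Then $M(NS')\to M(NS)$ is an equivalence.*

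*Proof.* The sets $S^m=S\cup\{t\in S'\mid h(t)<m\}$ are closed. They start at $S$ and have union $S'$.

A term $t=\mathsf{coh}_o[\gamma]$ in $S^{m+1}\setminus S^m$ determines a map $y(o)\to NS^{m+1}$, which acts on terms by $-[\gamma]$. The faces of $t$ lie in $S^m$, so this map carries $\Lambda_o$ into $NS^m$ by Lemma 3.2(b). It sends the two remaining cells to the two cells of $t$.

Hence $NS^{m+1}$ is obtained from $NS^m$ by attaching one copy of $\Lambda_o\subset y(o)$ for each such $t$. By Lemma 3.4(b), the map $M(NS^{m+1})\to M(NS^m)$ is a pullback of an equivalence. We conclude by Lemma 3.4(c). ∎

**Lemma 3.6.** *Let $\Delta$ be contractible, and let $S$ be a closed set of its terms containing all its variables. If the non-variable terms in $S$ have collapsible heads, then $NS$ is trivial.*

*Proof.* Let $\Delta_0=(x:\star),\Delta_1,\dots,\Delta_l=\Delta$ be the stages in the derivation of contractibility. Put $S_j=S\cap\mathrm{Tm}(\Delta_j)$, which is closed. We show by induction that $NS_j$ is trivial.

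We have $N\{x\}\cong G_0$, so $NS_0$ is trivial by Lemmas 3.4(d) and 3.5.

Suppose that $\Delta_{j+1}=(\Delta_j,\,y:A,\,f:u\to_Ay)$, with $A$ of dimension $k$. The term $u$ is a face of $f$, so it lies in $S_j$. As $y$ has the same type as $u$, the set $S'_j=S_j\cup\{y,f\}$ is closed. The complex $NS'_j$ is obtained from $NS_j$ by attaching the source inclusion $G_k\subset G_{k+1}$, along the map given by $f$. Both globes are trivial, so $M(NS'_j)\to M(NS_j)$ is an equivalence.

Finally, $S_{j+1}\setminus S'_j$ contains no variables. So $M(NS_{j+1})\to M(NS'_j)$ is an equivalence by Lemma 3.5. ∎

**Lemma 3.7.** *Every head is collapsible.*

*Proof.* We use strong induction on $|o|$, where $o=(\Delta,A)$. The set $\langle t_o\rangle\setminus\{t_o\}$ contains every variable of $\Delta$, since these are the entries of the identity substitution. Its other elements have shorter heads by Lemma 3.2(c), so Lemma 3.6 applies. ∎

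*Proof of Theorem 3.1.* We first identify the globular type. Put $\mathrm{Sph}_k=M(\partial G_k)$, and let $\mathrm{Cell}_k(s)$ be the fibre of $MG_k\to M(\partial G_k)$ over $s$. Since $\partial G_0$ is empty, $\mathrm{Sph}_0$ is contractible. The source and target inclusions form an attachment:
$$\begin{array}{ccc}\partial G_k&\longrightarrow&G_k\\ \downarrow&&\downarrow\\ G_k&\longrightarrow&\partial G_{k+1}\end{array}\tag{$**$}$$
Lemma 3.4(b) therefore gives the equivalence $e_k$.

Constant maps form a cone with vertex $W$ over the image of $(**)$ under $M$. This gives $s_k$, $r_k$ and the required paths, and these form a reflexivity structure by Lemma 3.4(d). By Lemma 2.3 this globular type equals $\mathrm{Id}(W)$, so it suffices to construct (1)–(6) for it.

*Items (1) and (2).* These hold because $⟦-⟧$ is a subfunctor of $TN(-)\to W$. This also proves the last sentence of the theorem, with $F=TN$.

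*Item (3).* A $k$-dimensional type $A$ of $\Gamma$ determines a map $\bar A:\partial G_k\to N\Gamma$. A term $t:A$ determines an extension $\bar t:G_k\to N\Gamma$ of $\bar A$. A pair $u,v:A$ determines a cocone under $(**)$ with vertex $N\Gamma$, whose legs are $\bar A$, $\bar u$, $\bar v$ and $\overline{u\to_Av}$.

Apply $M$ to these three diagrams and evaluate at $g:M(N\Gamma)$. The first gives $\bar A^*g:\mathrm{Sph}_k$. The second gives $\bar t^*g$ as an element of the fibre over it. The third gives the path required in Definition 2.2. Together these define $\mathrm{ev}_\Gamma(g)$.

*Item (4).* Let $\Gamma\vdash\gamma:\Delta$. We have equations $N\gamma\circ\bar A=\overline{A[\gamma]}$ and $N\gamma\circ\bar t=\overline{t[\gamma]}$ between maps of complexes. Extend each of the three diagrams for $\Delta$ by the arrow $N\gamma:N\Delta\to N\Gamma$. Omitting the vertex $N\Delta$ then leaves the diagram for the substituted data in $\Gamma$. Applying (P2) to the extended diagrams gives the three components of a path of valuations, each lying over the earlier ones.

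*Item (5).* The empty context has no terms, since every head takes at least one argument. So $⟦\varnothing⟧$ is contractible.

For an extension $(\Gamma,x:A)$, the map in (5) is the comparison map to the pullback for the image under $M$ of this square:
$$\begin{array}{ccc}\partial G_k&\longrightarrow&G_k\\ {\scriptstyle\bar A}\big\downarrow&&\big\downarrow{\scriptstyle\bar x}\\ N\Gamma&\xrightarrow{\ Np\ }&N(\Gamma,x:A)\end{array}$$
The set $S=\mathrm{Tm}(\Gamma)\cup\{x\}$ is closed. With $NS$ in the lower right corner, the square is an attachment, so $M$ sends it to a pullback. No term outside $S$ is a variable, so $M(N(\Gamma,x:A))\to M(NS)$ is an equivalence by Lemmas 3.5 and 3.7. The comparison map is therefore an equivalence.

Now extend the square by the arrow $N\langle\gamma,x\mapsto t\rangle$. Its composites with $Np$ and $\bar x$ are $N\gamma$ and $\bar t$. The formula for extended substitutions follows by (P2).

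*Item (6).* Take $r_\Gamma=\mathrm{const}$. Constant maps form a cone over the image under $M$ of each diagram above. Hence $r_\Gamma$ commutes with substitutions and evaluates to the constant valuation. If $\Gamma$ is contractible, then $N\Gamma$ is trivial by Lemmas 3.6 and 3.7. ∎

## 4 Cylinders and Cones in All Dimensions

The external translation [5] turns each CaTT term into its own definition in homotopy type theory. Theorem 3.1 translates an entire family at once.

**Corollary 4.1.** *Let $I$ be a type, with a function assigning to each $j:I$ a valid judgement $\Gamma_j\vdash t_j:A_j$ of CaTT or of $\mathsf G$. Then Book HoTT has a term of type*
$$\prod_{W:\mathcal U}\ \prod_{j:I}\ \prod_{g:⟦\Gamma_j⟧}⟦A_j⟧g.$$

*Proof.* Send $(W,j,g)$ to $⟦t_j⟧g$. ∎

*Cylinder and Cone Composites.* The cylinder composites, cylinder stackings and cone composites of [6] are defined by recursion on syntax. Writing such a recursion on the internal syntax is a task involving only sets. Corollary 4.1 then turns it into one operation on paths that takes the dimensions as arguments. The boundary equations for these operations are equalities of syntax, so they are carried to paths.

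*Scope.* The theorem covers every context of $\mathsf G$ and every type $W$. It does not interpret function types, universes or a primitive eliminator for identity types. In particular, we make no claim about Henry's variant of the definition [12], which is built on that eliminator. The proof has not been checked in a proof assistant.

## A Faces of Terms

*Proof of Lemma 3.2.* (a) For a function $\rho$ from variables to $\mathbb N$, define by structural recursion
$$\begin{aligned}
h_\rho(x)&=\rho(x), &\qquad h_\rho(\mathsf{coh}_{\Delta,A}[\gamma])&=1+h_0(A)+h_\rho(\gamma),\\
h_\rho(\star)&=0, & h_\rho(u\to_Av)&=\max(h_\rho A,\ h_\rho u,\ h_\rho v).
\end{aligned}$$
Here $h_\rho(\gamma)$ is the maximum over the entries of $\gamma$, and $h_0$ uses the zero function. For an expression $e$ in context $\Delta$ and a substitution $\Gamma\vdash\gamma:\Delta$, induction on $e$ gives
$$h_\rho(e[\gamma])\le h_0(e)+h_\rho(\gamma).$$

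Define $\rho$ along $\Gamma$ by $\rho(x)=1+h_\rho(A)$ for each $(x:A)$ in $\Gamma$. This is well defined because $A$ involves only earlier variables. Put $h=h_\rho$.

The faces of a variable $x:A$ have height at most $h(A)<h(x)$. For $t=\mathsf{coh}_{\Delta,A}[\gamma]$, the entries of $\gamma$ have height at most $h(\gamma)<h(t)$. The source and target of $t$ have height at most $h(A[\gamma])\le h_0(A)+h(\gamma)<h(t)$.

Each term has finitely many faces, so $\langle t\rangle$ is finite by induction on height. It is decidable because terms have decidable equality.

(b) If $t:u\to_Av$, then $t[\gamma]:u[\gamma]\to_{A[\gamma]}v[\gamma]$. If $t=\mathsf{coh}_o[\delta]$, then $t[\gamma]=\mathsf{coh}_o[\delta\circ\gamma]$, whose entries are the terms $s[\gamma]$ for $s$ an entry of $\delta$.

(c) Let $o=(\Delta,A)$. Let $S$ be the set of terms of $\Delta$ in which every occurring head also occurs in $\Delta$ or $A$, counting occurrences inside subscripts.

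The set $S$ is closed under faces. Indeed, the type of a variable is a subexpression of $\Delta$. For a term $\mathsf{coh}_{\Delta',A'}[\delta]$, every head occurring in $\delta$ or in $A'[\delta]$ already occurs in the term.

The faces of $t_o$ lie in $S$, so $\langle t_o\rangle\subseteq S\cup\{t_o\}$. Every head occurring in $\Delta$ or $A$ is shorter than $o$. Each element of $S\cup\{t_o\}$ has the dimension of some type occurring in $o$, and this is at most $|o|$. ∎

## B Correctness of the Acyclic Cylinder

*Proof of Lemma 3.3.* Let $b:Y\to B$ be the diagonal of the square. The required map is a composite
$$E\sqcup_YZ\longrightarrow B\sqcup_YZ\longrightarrow B\sqcup_YB\xrightarrow{\ \varphi\ }B\sqcup_Y(Y\times S^1)\longrightarrow B^\uparrow_Y.$$
Each of these five types is a pushout of faithful maps of 1-types. By (F1), each is a 1-type and its two inclusions are faithful.

The first, second and fourth maps are pushouts of
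$$E\to B,\qquad Z\to B,\qquad Y\times S^1\to Y\times\mathbf H$$
along these inclusions. The three displayed maps are faithful, the last by (F3). So the first, second and fourth maps are faithful by (F1).

It remains to treat $\varphi$. Its target is the coequaliser of $b$ with itself, generated by $B$ and loops $\ell_y:b(y)=b(y)$. We define $\varphi$ to be the inclusion on each copy of $B$, and to send the gluing path at $y$ to $\ell_y$.

By univalence, define a family on the target with fibre $\{0,1\}$ over $B$, such that each $\ell_y$ swaps the two elements. Let $V$ be its total space. The projection from $V$ is faithful, since its fibres are sets. By the flattening lemma [21, §6.12], the type $V$ is generated by $B\times\{0,1\}$ and paths
$$(b(y),\varepsilon)=(b(y),1-\varepsilon)\qquad\text{for } y:Y,\ \varepsilon\in\{0,1\}.$$

Attaching only the paths with $\varepsilon=0$ gives $B\sqcup_YB$, and $\varphi$ is the resulting map to $V$ followed by the projection. Attaching the paths with $\varepsilon=1$ exhibits $V$ as the pushout of
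$$Y\longleftarrow Y+Y\longrightarrow B\sqcup_YB.$$
The left map is the fold. The right map is $b$ followed by one of the two inclusions on each summand. Both are faithful, so $B\sqcup_YB\to V$ is faithful by (F1). Hence $\varphi$ is faithful.

All four maps are defined from the given square by universal properties, so their composite is pseudonatural by (P1).

Finally, the projection $Y\times\mathbf H\to Y$ is an epimorphism by (F2) and (F3). Its pushout along $Y\times\mathbf H\to B^\uparrow_Y$ is an epimorphism $B^\uparrow_Y\to B$. If $B$ is acyclic, then $B\to1$ is an epimorphism. So is the composite $B^\uparrow_Y\to1$, and therefore $B^\uparrow_Y$ is acyclic. ∎
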